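\documentclass[]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Cl}{\mathsf{C}_\lambda}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\co}[1]{\langle #1\rangle}

\title{\large\bf EXTREME GIBBS MEASURES AND DETERMINANTAL STRUCTURES FOR INTERLACING ARRAYS IN INHOMOGENEOUS SPACE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all extreme Gibbs measures on infinite interlacing arrays in an arbitrary environment on $\Z$ that is bounded away from $0$ and $\infty$. This identifies the boundary of the inhomogeneous Gelfand-Tsetlin graph, answers a question of Assiotis and extends the Edrei-Voiculescu theorem. We then prove that the space inhomogeneous push-block dynamics started from any of these measures has determinantal correlation functions, with an explicit double contour integral kernel. The densely packed initial condition is the simplest case.
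\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Informal introduction}

The push-block dynamics of Borodin and Ferrari \cite{BF} is a basic integrable model of random growth on interlacing arrays. In \cite{A1} Assiotis allowed the jump rate of a particle to be a function $\lambda$ of its position. He proved that, from the densely packed initial condition, the particles form a determinantal point process at each time, and he computed its kernel.

The densely packed configuration is one point of a convex set of Gibbs measures, which the dynamics preserves. It is natural to ask for all the extreme points of this set, and for the kernel of the dynamics started from each of them. For constant $\lambda$ the extreme points are given by the Edrei-Voiculescu theorem \cite{Edrei2,Voiculescu,VK,BO}; see \cite{BK} for their determinantal structure. For general $\lambda$ the classification problem was posed in \cite[Section 2.4]{A1}.

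The closest earlier work is \cite{A2}. There, on $\Z_+$, discrete time Bernoulli and geometric steps are added to the dynamics, and the measures so obtained from the densely packed configuration are shown to be determinantal and extreme. The classification is left open. Among other deformations of the homogeneous problem, the $q$-deformation was solved in \cite{Gorin}, and a Grothendieck deformation is the subject of open questions in \cite{GK}.

In this paper we answer both questions on all of $\Z$, with no assumption on $\lambda$ beyond the uniform bounds of \cite{A1}. The answer depends on the environment in a delicate way. The list in \cite{A2} is in general incomplete even on $\Z_+$, and one of the two Plancherel parameters of the homogeneous theory survives only in special environments.

\subsection{Background and main result}

Let $\W^N=\{x\in\Z^N:x_1<\dots<x_N\}$. For $y\in\W^N$ and $x\in\W^{N+1}$ write $y\prec x$ if $x_1\le y_1<x_2\le\dots\le y_N<x_{N+1}$. Let $\mathsf{GT}_\infty$ be the set of infinite sequences $\X^1\prec\X^2\prec\cdots$ with $\X^n\in\W^n$. The \emph{environment} is a function $\lambda:\Z\to(0,\infty)$, and we assume throughout that
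\begin{equation}\tag{UB}
0<s=\inf_x\lambda(x)\le\sup_x\lambda(x)=M<\infty .
\end{equation}

\begin{defn}\label{dynamics}\textsf{Push-block dynamics} \cite{BF,A1}. A particle at site $x$ tries to jump to $x+1$ at rate $\lambda(x)$, independently of the others. A jump of $\X^n_k$ is suppressed if $\X^n_k=\X^{n-1}_k$. If a jump brings $\X^n_k$ to the site of $\X^{n+1}_{k+1}$, the latter moves one step to the right at the same instant, and so on upwards.
\end{defn}

\begin{defn}\textsf{Gibbs measures}. Put $\Lambda(x,y)=\mathbf 1(y\prec x)\prod_i\lambda(y_i)^{-1}$. A probability measure on $\mathsf{GT}_\infty$ is Gibbs if there are functions $\varphi_N\ge0$ on $\W^N$, called its densities, such that for all $N$
\[
\mathbb P(\X^1=x^1,\dots,\X^N=x^N)=\varphi_N(x^N)\prod_{n=1}^{N-1}\Lambda(x^{n+1},x^n).
\]
\end{defn}

Gibbs measures correspond to families $\varphi_N\ge 0$ with $\varphi_{N+1}\Lambda=\varphi_N$ and $\sum_x\varphi_1(x)=1$. The extreme ones form the boundary of the graph $\mathsf\Gamma_\lambda$ of \cite{A1}. By general theory \cite{Dynkin}, every Gibbs measure is a mixture of extreme ones, and extreme ones have trivial tail $\sigma$-algebra.

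Define $p_x$ and $\psi_x$ for all $x\in\Z$ by
\[
p_0=1,\qquad p_{x+1}(w)=\Big(1-\frac w{\lambda(x)}\Big)p_x(w),\qquad \psi_x=\frac1{p_{x+1}}.
\]

\begin{defn}\textsf{Admissible symbols}. For $c>0$ let $\cE_c$ be the set of functions
\begin{equation}\label{voic}
F(w)=e^{\gamma^+(z-1)+\gamma^-(z^{-1}-1)}\prod_{i\ge1}\frac{1+\beta_i^+(z-1)}{1-\alpha_i^+(z-1)}\cdot\frac{1+\beta_i^-(z^{-1}-1)}{1-\alpha_i^-(z^{-1}-1)},\qquad z=1-\frac wc,
\end{equation}
where $\gamma^\pm,\alpha_i^\pm\ge0$, $0\le\beta_i^\pm\le1$ and $\sum_i(\alpha_i^\pm+\beta_i^\pm)<\infty$. We call $F$ admissible if for every $x\in\Z$ there is $c\in(0,M]$, which may depend on $x$, such that $F/p_x\in\cE_c$.
\end{defn}

A function in $\cE_c$ equals $1$ at $0$ and is meromorphic on $\mathbb C\setminus\{c\}$. Its zeros lie in $[c,\infty)$ and its poles in $(-\infty,c]$. The set $\cE_c$ is closed under products. It contains $z^{\pm1}$, $e^{-tw}$ for $t\ge0$, $1-w/a$ for $a\ge c$, and $(1-w/a)^{-1}$ for $0\ne a\le c$.

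Given an admissible $F$, fix $\epsilon\in(0,s/2)$ such that $F$ is analytic and nonzero on $|w|\le2\epsilon$. Let $\Cl$ be the counterclockwise circle $|w-M|=M+\epsilon$. It surrounds $[0,M]$ and none of the negative poles of $F$. For a function $K$ on $\Cl$ put
\begin{equation}\label{coef}
\co K(x)=-\frac1{\lambda(x)}\frac1{2\pi\ii}\oint_{\Cl}\psi_x(w)K(w)\,dw,\qquad x\in\Z .
\end{equation}
Our main result consists of the following two theorems.

\begin{thm}\label{boundary}
For every admissible $F$ the functions
\[
\varphi_N(x)=\det\big[\co{(-w)^{i-1}F}(x_j)\big]_{i,j=1}^N
\]
are the densities of a Gibbs measure $\mu_F$. The map $F\mapsto\mu_F$ is a bijection from the admissible symbols onto the extreme Gibbs measures.
\end{thm}

\begin{thm}\label{kernel}
Start the dynamics of Definition \ref{dynamics} from any extreme Gibbs measure $\mu_F$. Its law at time $t\ge0$ is $\mu_{e^{-tw}F}$. The points $(n,\X^n_k(t))\in\mathbb N\times\Z$ form a determinantal point process with correlation kernel
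\begin{align*}
\mathsf K^F_t(n_1,x_1;n_2,x_2)={}&\frac{\mathbf 1(n_2>n_1)}{\lambda(x_1)}\frac1{2\pi\ii}\oint_{\Cl}\psi_{x_1}(w)\frac{p_{x_2}(w)}{w^{n_2-n_1}}\,dw\\
&-\frac1{\lambda(x_1)}\frac1{(2\pi\ii)^2}\oint_{\Cl}dw\oint_{\mathsf C_0}du\;\psi_{x_1}(w)p_{x_2}(u)\frac{e^{-tw}F(w)}{e^{-tu}F(u)}\,\frac{w^{n_1-n_2}}{u^{n_2}}\,\frac{w^{n_2}-u^{n_2}}{w-u},
\end{align*}
where $\mathsf C_0$ is the counterclockwise circle $|u|=\epsilon/2$.
\end{thm}

The case $F=1$ is the densely packed initial condition and gives the main theorem of \cite{A1}. For a general Gibbs initial condition the correlation functions are mixtures of these determinants. Admissibility can be read off from zeros and poles, as follows.

\begin{cor}\label{explicit}
Let $F\in\cE_c$ with $0<c\le M$.
\begin{enumerate}
\item If $F$ is meromorphic at $c$, it is admissible if and only if, for each $x$, every pole of $F/p_x$ is smaller than every zero of $F/p_x$.
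\item If $F$ is not meromorphic at $c$, it is admissible if and only if, with multiplicities, the numbers $\lambda(x)>c$ with $x\ge0$ are among its zeros and the numbers $\lambda(x)<c$ with $x<0$ are among its poles. Such admissible symbols exist if and only if
\begin{equation}\label{flux}
\sum_{x\ge0}(\lambda(x)-c)_++\sum_{x<0}(c-\lambda(x))_+<\infty .
\end{equation}
\item The extreme Gibbs measures with all particles in $\Z_+$ are the $\mu_F$ for which
\[
F(w)=e^{-\gamma w}\prod_{i\ge1}\frac{1-a_iw}{1+b_iw},\qquad \gamma,a_i,b_i\ge0,\quad\sum_i(a_i+b_i)<\infty,
\]
and the condition in (1) holds for all $x\ge0$.
\end{enumerate}
\end{cor}

\begin{rmk}
For $\lambda\equiv1$ the admissible symbols are exactly those in $\cE_1$, which is the Edrei-Voiculescu theorem. For nonconstant periodic $\lambda$, condition \eqref{flux} always fails, so $\gamma^-=0$ and only finitely many $\alpha_i^-,\beta_i^-$ are nonzero.

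The symbols in \cite{A2} are of the form in (3) with all $a_i\le1/M$. There are others. If $\lambda(0)=1$, $\lambda(1)=2$ and $\lambda(x)=3$ for $x\ge2$, then $1-aw$ is admissible exactly for $a\in[0,\frac13]\cup\{\frac12,1\}$.

We do not treat level dependent rates, joint laws at several times, or finite arrays with a prescribed top row.
\end{rmk}

\subsection{Intermediate results and strategy of proof}

For a real sequence $g$ on $\Z$ put
\[
\hat g(w)=\sum_xg(x)p_x(w),\qquad(\A g)(x)=\lambda(x-1)g(x-1)-\lambda(x)g(x).
\]
Let $\cS$ be the space of sequences that decay exponentially at both ends. For $g\in\cS$ the function $\hat g$ is analytic near $0$. We write $g_1\wedge\dots\wedge g_N$ for the function $x\mapsto\det[g_i(x_j)]$ on $\W^N$, and
\[
D_N[g]=g\wedge\A g\wedge\dots\wedge\A^{N-1}g.
\]
We call $f$ \emph{totally positive} if $f\in\cS$, $\sum_xf(x)=1$ and $D_N[f]\ge0$ for all $N$. Theorem \ref{boundary} rests on three statements.

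\begin{prop}\label{propA}
An extreme Gibbs measure has densities $\varphi_N=D_N[f]$, where $f=\varphi_1$ is totally positive.
\end{prop}

\begin{prop}\label{propB}
If $F$ is admissible, then $f=\co F$ is totally positive and $\hat f=F$ near $0$.
\end{prop}

\begin{prop}\label{propC}
Every totally positive sequence equals $\co F$ for an admissible $F$.
\end{prop}

Proposition \ref{propA} is proved in Section 2. We use the ergodic method of Vershik and Kerov \cite{VK}, but no formula for the asymptotics of normalized characters is available here. Instead we obtain the determinant formula from a martingale argument and two a priori estimates.

Propositions \ref{propB} and \ref{propC} are proved in Section 3. Removing poles one at a time is an idea of Aissen, Schoenberg and Whitney \cite{ASW}, and reducing a two-sided problem to one-sided ones goes back to Edrei \cite{Edrei2}. The new difficulty is that the point $c$ is not known in advance. We find it by using the removed poles and zeros as a new environment. Theorem \ref{kernel} is proved in Section 4, by adapting the computation in \cite{A1}.

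\section{Extreme Gibbs measures}

\subsection{The branching rule}

From $wp_x=\lambda(x)(p_x-p_{x+1})$, $w\psi_x=\lambda(x)(\psi_x-\psi_{x-1})$ and a residue computation we get
\[
\widehat{\A g}=-w\hat g,\qquad\A\co K=\co{-wK},\qquad\co{p_y}=\delta_y .
\]
Moving the origin to $a\in\Z$ replaces $p_x$ by $p_x/p_a$ and $F$ by $F/p_a$. It does not affect $\A$, $\Lambda$ or $\co F$.

Let $\W^0$ be a point and let $h_N=\Lambda^N1$, so that $\X^N$ has law $\varphi_Nh_N$. For real $v<s$, $x\in\W^{N+1}$ and $y\in\W^N$ put
\[
\Lambda_v(x,y)=\Lambda(x,y)\,\frac{\prod_{j=1}^{N+1}p_{x_j}(v)}{\prod_{j=1}^Np_{y_j+1}(v)} .
\]
The next lemma is a form of the branching rule for factorial Schur polynomials \cite{Macdonald}.

\begin{lem}\label{branching}
If $\sum_x|g_i(x)|p_x(v)<\infty$ for $0\le i\le N$, then
\begin{equation}\label{branch}
\big(g_0\wedge(v+\A)g_1\wedge\dots\wedge(v+\A)g_N\big)\Lambda_v=\hat g_0(v)\;g_1\wedge\dots\wedge g_N .
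\end{equation}
Moreover $\Lambda_v\Lambda=\Lambda\Lambda_v$ as kernels from $\W^{N+2}$ to $\W^N$, for $N\ge0$.
\end{lem}

\begin{proof}
We have the telescoping sum
\begin{equation}\label{tele}
\sum_{x\le y}\big((v+\A)g\big)(x)p_x(v)=-\lambda(y)g(y)p_{y+1}(v).
\end{equation}
The condition $y\prec x$ says that $y_{j-1}<x_j\le y_j$, with $y_0=-\infty$ and $y_{N+1}=\infty$. Sum inside the determinant and add columns, so that column $j$ is a sum over $x\le y_j$. The last column becomes $(\hat g_0(v),0,\dots,0)$, and \eqref{tele} gives \eqref{branch}.

By \eqref{tele}, a finitely supported $k$ with $\hat k(v)=0$ equals $(v+\A)g$ for a finitely supported $g$. Let $v\neq0$. Evaluation at $0$ and at $v$ are independent functionals on the span of $\delta_{x_1},\dots,\delta_{x_{N+2}}$. So there are finitely supported $g_i$ with
\[
\delta_x=\A g_0\wedge(v+\A)g_1\wedge\A(v+\A)g_2\wedge\dots\wedge\A(v+\A)g_{N+1}.
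\]
By \eqref{branch}, both products send this to $-v\,\hat g_0(v)\hat g_1(0)\,g_2\wedge\dots\wedge g_{N+1}$.
\end{proof}

In particular $D_{N+1}[f]\Lambda=D_N[f]$ for totally positive $f$. Hence every such $f$ defines a Gibbs measure.

\subsection{Two a priori estimates}

Fix $L\ge2$ and $x\in\W^L$. Given $\X^L=x$, the lower levels have densities $\varphi^x_N=\delta_x\Lambda^{L-N}/h_L(x)$. Write $f^x=\varphi_1^x$. Apply \eqref{branch} repeatedly with $v=0$, each time choosing all but one of the factors to have sum zero. This gives
\begin{equation}\label{slater}
\varphi^x_N=g_1\wedge\dots\wedge g_N,
\end{equation}
where the $g_i$ are finitely supported and $\A^{L-N}g_i$ is supported on $\{x_1,\dots,x_L\}$.

\begin{lem}\label{apriori}
\begin{enumerate}
\item For every $v<s$ the sequence $\lambda(y)f^x(y)p_{y+1}(v)$ is unimodal in $y$.
\item For a constant $C$ depending only on $M/s$, we have $x_L\le CL\big(1+\sum_y|y|f^x(y)\big)$.
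\end{enumerate}
\end{lem}

\begin{proof}
(1) We count sign changes, ignoring zeros, as is done for B-splines in \cite{CS}. By the discrete Rolle theorem, $\A$ adds at least one sign change to any nonzero finitely supported sequence.

Let $g=\A^{L-2}f^x$. Then $\lambda g$ equals a constant $c_j$ on $[x_j,x_{j+1})$ for $1\le j<L$, and vanishes elsewhere. As $g$ has at least $L-2$ sign changes, the $c_j$ alternate strictly in sign. Put $c_0=c_L=0$. The values of $(v+\A)g$ at the $x_j$ are $c_{j-1}-(1-v/\lambda(x_j))c_j$, and they alternate in sign. Between $x_j$ and $x_{j+1}$ its values are $vc_j/\lambda(y)$. So $(v+\A)g$ has exactly $L-1$ sign changes. Hence $(v+\A)f^x$ has at most one, and \eqref{tele} gives the claim.

(2) Condition further on all particles other than $r_k=\X^k_k$, $1\le k<L$. The set $\{r_1<\dots<r_{L-1}\}\subset(-\infty,x_L)$ then has weight $\prod_k\lambda(r_k)^{-1}$, and is subject only to lower bounds on the $r_k$. If $r_1=y$, we may replace $y$ by any of the $x_L-y-L+1$ unused sites of $(y,x_L)$. The new set satisfies the same lower bounds, its weight is at least $s/M$ times the old one, and it arises in at most $L-1$ ways. Therefore
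\[
f^x(y)\,(x_L-y-L+1)\le LM/s .
\]
Let $m=\sum_y|y|f^x(y)$. By Markov's inequality some $y$ with $|y|\le2m$ has $f^x(y)\ge1/(8m+2)$. Inserting this $y$ proves (2).
\end{proof}

\subsection{The determinant formula}

Fix an extreme Gibbs measure and put $f=\varphi_1$. By tail triviality and backward martingale convergence there are $x^L\in\W^L$ such that $\varphi_N^{x^L}\to\varphi_N$ pointwise for every $N$.

\begin{lem}\label{tails}
We have $f\in\cS$. For $N\ge2$, $\varphi_N$ is a wedge product of $N$ sequences $g$ with $\sum_x(1+|x|)|g(x)|<\infty$.
\end{lem}

\begin{proof}
Unimodality passes to the limit, so $u_v(y)=\lambda(y)f(y)p_{y+1}(v)$ is unimodal. Since $u_0$ tends to zero at both ends, there are $y_-<y_0<y_+$ with $u_0(y_\pm)<u_0(y_0)$. These inequalities persist for $v=\pm\eta$ with $\eta>0$ small, and then $u_{\pm\eta}$ is bounded. Now $p_y(-\eta)$ grows exponentially as $y\to\infty$, and $p_y(\eta)$ does so as $y\to-\infty$. Thus $f\in\cS$.

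Choose $y$ with $\varphi_N(y)>0$. Extend $\varphi_N$ antisymmetrically and let $g_i(a)$ be its value at $y$ with $y_i$ replaced by $a$. The identity $\varphi_N(y)^{N-1}\varphi_N=g_1\wedge\dots\wedge g_N$ holds for wedge products, by Cramer's rule. So by \eqref{slater} it holds in the limit.

The number of arrays with top row $x$ is $\prod_{i<j}\frac{x_j-x_i}{j-i}$. Hence $h_N(x)$ is at least a positive constant times $x_N-x_1$. Since $\sum\varphi_Nh_N=1$, the $g_i$ have first moments.
\end{proof}

Let $\Lambda'$ be the derivative of $\Lambda_v$ at $v=0$. The following is the key step.

\begin{lem}\label{martingale}
For all $N\ge1$ we have $\varphi_{N+1}\Lambda'=\hat f'(0)\,\varphi_N$.
\end{lem}

\begin{proof}
Put $R_n(v)=\Lambda_v(\X^n,\X^{n-1})/\Lambda(\X^n,\X^{n-1})$ and $\xi_n=R_n'(0)$. In particular $R_1(v)=p_{\X^1}(v)$. By the commutation relation in Lemma \ref{branching}, for $n>N\ge0$ and any function $G$ of $\X^N$,
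\begin{equation}\label{exch}
\E[G\,R_n(v)\mid\X^n]=\E[G\,R_{N+1}(v)\mid\X^n].
\end{equation}
Both sides are finite sums, so we may differentiate in $v$.

We first bound $\E\xi_n^2$. The function $J(x)=-(\log p_x)''(0)$ is increasing in $x$ and at most $x_+/s^2$. By interlacing,
\[
\xi_n^2-R_n''(0)=\sum_{j\le n}J(\X^n_j)-\sum_{j<n}J(\X^{n-1}_j+1)\le J(\X^n_n).
\]
Use \eqref{exch} with $N=0$, Lemma \ref{apriori}(2) and $f\in\cS$. This gives
\[
\E\xi_n^2\le\hat f''(0)+s^{-2}\,\E(\X^n_n)_+\le C'n
\]
for some constant $C'$.

Now let $G=\mathbf 1(\X^N=y)$ and $G_n=\E[G\mid\X^n]$ for $n\ge N$. This is a backward martingale, and it converges to $\E G$ by tail triviality. For $n>N$, two applications of \eqref{exch} give
\[
\E[G\xi_{N+1}]=\E[G\xi_n]=\E[G_{n-1}\xi_n]=\E[(G_{n-1}-G_n)\xi_n]+\E[G_n\xi_1].
\]
The last term tends to $\hat f'(0)\,\E G$. The term before it is at most $\sqrt{C'n}\,\|G_{n-1}-G_n\|_2$ in absolute value. Since $\sum_n\|G_{n-1}-G_n\|_2^2\le1$ and $\sum_n1/n=\infty$, this bound tends to zero along a subsequence. Hence $\E[G\xi_{N+1}]=\hat f'(0)\,\E G$. Divide by $h_N(y)$.
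\end{proof}

\begin{proof}[Proof of Proposition \ref{propA}]
Put $f_i=\A^{i-1}f$ and assume inductively that $\varphi_N=f_1\wedge\dots\wedge f_N$. By \eqref{tele}, a sequence with a first moment and sum zero is $\A$ applied to a summable sequence. So by Lemma \ref{tails} we may write
\[
\varphi_{N+1}=g_0\wedge\A g_1\wedge\dots\wedge\A g_N,
\]
where $g_0$ has a first moment and the other $g_i$ are summable. By \eqref{branch}, $\varphi_N=\hat g_0(0)\,g_1\wedge\dots\wedge g_N$. We may therefore take $\hat g_0(0)=1$ and $g_i=f_i$ for $i\ge1$. Then $g_0=f_1+\A k$ with $k$ summable.

Differentiate \eqref{branch} at $v=0$. This is legitimate for finitely supported $g_0$, and the result extends by continuity to any $g_0$ with a first moment. Since $(v+\A)f_i=vf_i+f_{i+1}$, we obtain
\[
\varphi_{N+1}\Lambda'+(g_0\wedge f_1\wedge\A f_2\wedge\dots\wedge\A f_N)\Lambda=\hat g_0'(0)\,\varphi_N .
\]
As $g_0\wedge f_1=-f_1\wedge\A k$, the second term is $-k\wedge f_2\wedge\dots\wedge f_N$. By Lemma \ref{martingale} it is a multiple of $f_1\wedge\dots\wedge f_N\neq0$. So $k$ lies in the span of $f_1,\dots,f_N$, and $\A k$ lies in the span of $f_2,\dots,f_{N+1}$. Hence $\varphi_{N+1}=f_1\wedge\dots\wedge f_{N+1}$.
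\end{proof}

\section{Total positivity in inhomogeneous space}

A matrix is totally nonnegative if all its minors are nonnegative. By the Cauchy-Binet formula, multiplying every $g_i$ by such a matrix preserves the inequality $g_1\wedge\dots\wedge g_N\ge0$. Bidiagonal matrices with nonnegative entries are examples.

\subsection{From symbols to sequences}

For $w\in\Cl$ we have $|w-\lambda(x)|\ge\lambda(x)+\epsilon$. Also
\[
-\frac{\psi_x(w)p_x(u)}{\lambda(x)}\,(w-u)=\frac{p_x(u)}{p_x(w)}-\frac{p_{x+1}(u)}{p_{x+1}(w)} .
\]
Hence, for $K$ continuous on $\Cl$, $|u|\le\epsilon/2$ and $a\in\Z$,
\begin{equation}\label{tailsum}
\sum_{x\ge a}\co K(x)p_x(u)=\frac1{2\pi\ii}\oint_{\Cl}\frac{p_a(u)}{p_a(w)}\,\frac{K(w)}{w-u}\,dw .
\end{equation}

\begin{proof}[Proof of Proposition \ref{propB}]
Call a rational function \emph{ordered} if its zeros are positive, its poles are real and nonzero, and every pole is smaller than every zero.

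\emph{Step 1: polynomials.} Let $P$ be a polynomial with $P(0)=1$ that divides some $p_B$, $B\ge0$. Suppose $P/p_x$ is ordered for all $x\ge0$. We show that $D_N[\co P]\ge0$, by induction on $\deg P$. For $P=1$ the matrix $\co{(-w)^i}(x)$, $i,x\ge0$, is triangular with positive diagonal, and the claim follows.

Otherwise let $m\ge0$ be least with $P(\lambda(m))=0$. Then $\lambda(0),\dots,\lambda(m-1)$ are poles of $P/p_m$ and $\lambda(m)$ is a zero, so $\lambda(x)<\lambda(m)$ for $0\le x<m$. Delete site $m$ from the environment, and let $\tilde p_x$ be the resulting functions. Put $\tilde P=P/(1-w/\lambda(m))$. For $x\ge m$ we have $\tilde P/\tilde p_x=P/p_{x+1}$. For $0\le x<m$, the function $\tilde P/\tilde p_x$ is $P/p_x$ with one zero removed. So the induction hypothesis applies to $\tilde P$. Finally,
\[
\Big(1-\frac w{\lambda(m)}\Big)\tilde p_x=
\begin{cases}
\big(1-\frac{\lambda(x)}{\lambda(m)}\big)p_x+\frac{\lambda(x)}{\lambda(m)}\,p_{x+1},&0\le x<m,\\
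p_{x+1},&x\ge m.
\end{cases}
\]
Thus the coefficients of $(-w)^iP$ are obtained from those of $(-w)^i\tilde P$ by a nonnegative bidiagonal matrix. This completes the induction.

\emph{Step 2: rational functions.} Let $R(0)=1$ and let $R/p_x$ be ordered for $0\le x\le B$. Define $\co R$ by a contour that encloses the positive poles of the integrand and no others. We show that $D_N[\co R](y)\ge0$ for $y\subset[0,B)$.

These values involve $\lambda$ only on $[0,B)$, so we may change it elsewhere. Let $\lambda(-1),\dots,\lambda(-k)$ be the positive poles of $R$, and let $\lambda(B),\lambda(B+1),\dots$ begin with the zeros of $R/p_B$. Move the origin to $-k$. Then $R$ becomes $P/\prod_i(1+b_iw)$, with $b_i>0$ and $P$ as in Step 1. Division by $1+bw$ acts on sequences supported on $\Z_+$ as $(1-b\A)^{-1}$. This matrix has entries of the form $\rho(x)\sigma(y)\mathbf 1(x\le y)$ with $\rho,\sigma>0$, so it is totally nonnegative. The claim follows.

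\emph{Step 3: general symbols.} To prove $D_N[\co F](y)\ge0$, move the origin so that $y\subset[0,B)$ for some $B$. In \eqref{voic}, keep only the factors with $i\le n$ and replace each exponential $e^{\zeta}$ by $(1+\zeta/n)^n$. The resulting rational functions $F_n$ lie in $\cE_c$ for large $n$, and converge to $F$ uniformly on $\Cl$. By Step 2 it suffices to show that $F_n/p_x$ is ordered for $0\le x\le B$ and large $n$.

Suppose $F$ is meromorphic at $c$. Then $\gamma^-=0$ and only finitely many $\alpha_i^-,\beta_i^-$ are nonzero. So $F_n$ eventually has the same zeros and poles in $(0,M]$ as $F$, and the claim is clear.

Suppose $F$ is not meromorphic at $c$. Then each $F/p_x$ must lie in $\cE_c$, with this same $c$. For large $n$, $F_n$ vanishes to at least the same order as $F$ at each $\lambda(k)>c$ with $0\le k<B$. So $F_n/p_x$ has no pole above $c$ and no zero below $c$, as required.

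\emph{Step 4: decay.} For $a\in\Z$ we have $F_a:=F/p_a\in\cE_c$ for some $c$. Its Laurent series in $z=1-w/c$ near $|z|=1$ has nonnegative coefficients. Let $F_a^-$ be the part with negative powers. Either $F_a^-=0$, or $c>2\epsilon$ and the series converges for $-\epsilon\le w\le\epsilon$. In both cases $0\le F_a^-(u)\le F_a(\epsilon/2)$ for real $|u|\le\epsilon/2$.

The function $F_a-F_a^-$ is analytic inside $\Cl$, while $F_a^-$ is analytic outside and vanishes at infinity. So \eqref{tailsum} gives
\[
0\le F(u)-\sum_{x\ge a}\co F(x)p_x(u)=p_a(u)F_a^-(u)\le F(\epsilon/2)\,\frac{p_a(u)}{p_a(\epsilon/2)} .
\]
For $u<\epsilon/2$ the right side tends to zero as $a\to-\infty$. Since $\co F\ge0$, taking $u=\pm\epsilon/4$ shows that $\co F\in\cS$. Its generating function is $F$, and in particular its sum is $1$.
\end{proof}

\subsection{From sequences to symbols}

We will use the following classical results.
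\begin{itemize}
\item \textsf{Edrei-Thoma theorem} \cite{ASW,Edrei1,Thoma}. Let $e_0=1$ and $e_k=0$ for $k<0$. If $\det[e_{y_j-i+1}]_{i,j=1}^N\ge0$ for all $N$ and $y\in\W^N$, then $\sum_ke_k\zeta^k=e^{\gamma\zeta}\prod_i\frac{1+\beta_i\zeta}{1-\alpha_i\zeta}$, with nonnegative summable parameters.
\item \textsf{Finite sections} \cite[Chapter 2]{BS}. If a continuous function on the unit circle has no zeros and winding number zero, its $n\times n$ Toeplitz matrices are invertible for large $n$, and the inverses are uniformly bounded in $\ell^2$ norm.
\item \textsf{Sign changes} \cite{GantKrein}. If $g_1\wedge\dots\wedge g_N$ is nonnegative and not identically zero, every linear combination of the $g_i$ has at most $N-1$ sign changes.
\end{itemize}

By a \emph{germ} we mean a nonzero function $H$, meromorphic at infinity and with real Laurent coefficients. It has degree $m$ if $H/w^m$ has a finite nonzero limit at infinity. It then has an expansion $H=\sum_{x\le m}\co H(x)p_x$ as a Laurent series at infinity, where $\co H$ is given by \eqref{coef} with a large circle as contour. We call $H$ \emph{positive} if no $D_N[\co H]$ takes both signs.

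Note that $D_N[\co H](y)=0$ if $y_N\ge m+N$. If $\co H(m)>0$, then $D_N[\co H](m,\dots,m+N-1)>0$, and positivity means that all $D_N[\co H]\ge0$.

Let $\lambda^\circ$ be the environment equal to $M$ on $x<0$ and to $s$ on $x\ge0$. We need four auxiliary results.

\begin{lem}\label{change}
Let $\lambda'$ be constant on $x<0$ and on $x\ge0$, with $\lambda'\ge\lambda$ on $x<0$ and $\lambda'\le\lambda$ on $x\ge0$. Then $p_x=\sum_{y\le x}T(x,y)p'_y$, where $T$ is stochastic, totally nonnegative, and zero unless $x,y$ are both negative or both nonnegative.

If $f$ is totally positive for $\lambda$, then $fT$ is totally positive for $\lambda'$ and has the same generating function near $0$. A germ that is positive for $\lambda$ is positive for $\lambda'$.
\end{lem}

\begin{lem}\label{right}
Let $g$ be totally positive for $\lambda^\circ$. There is a finite product $Q(w)=\prod_i(1+b_iw)$, with $b_i>0$, such that $\tilde g=Q(-\A)g$ is totally positive and $\sum_{x\ge0}\tilde g(x)(1-w/s)^x$ converges for $|w-s|<4M$.
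\end{lem}

\begin{lem}\label{factor}
Near $0$ the generating function of $\tilde g$ is a product $EH$. Here $E/E(0)\in\cE_c$ for every $c\in(0,M]$, and $H$ is a positive germ for $\lambda^\circ$, analytic in $|w-M|>M-\eta$ for some $\eta>0$.
\end{lem}

\begin{prop}\label{germs}
Let $H$ be a positive germ for $\lambda^\circ$, analytic in $|w-M|>M-\eta$ for some $\eta>0$. Then $H(0)\ne0$ and $H/H(0)\in\cE_c$ for some $c\in(0,M]$.
\end{prop}

We first deduce Proposition \ref{propC}, and prove the auxiliary results afterwards.

\begin{proof}[Proof of Proposition \ref{propC}]
Let $f$ be totally positive. Apply Lemma \ref{change} with $\lambda'=\lambda^\circ$, and then the other three results to $g=fT$. They show that $\hat f=EH/Q$ extends to a function $F\in\cE_c$ with $c\le M$. The same argument applies with any origin, so $F$ is admissible.

It remains to show that $f=\co F$. Let $\tilde f=Q(-\A)f$, so that $\tilde fT=\tilde g$. The sequence $\tilde f$ has finitely many sign changes, and so has constant sign for large $x$. Since $T\ge0$ and $\sum_{y\ge0}\tilde g(y)(3M/s)^y<\infty$, Tonelli's theorem gives
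\[
\sum_{x\ge0}|\tilde f(x)|\,p_x(s-3M)<\infty .
\]
For $x\ge0$ and $|w-s|\le3M$ we have $|p_x(w)|\le p_x(s-3M)$. Also $\tilde f\in\cS$. So for small $\eta>0$ the series $\sum_x\tilde f(x)p_x(w)$ converges locally uniformly on $\{|w-s|<3M,\ |w-M|>M-\eta\}$. This domain is connected and contains $0$ and $\Cl$, and the sum equals $QF$. Termwise integration gives $Q(-\A)f=Q(-\A)\co F$.

Both $f$ and $\co F$ lie in $\cS$, the latter by Proposition \ref{propB}. Finally, $1-b\A$ is injective on $\cS$ for $b>0$, because $k=b\A k$ forces $|\lambda k|$ to be nonincreasing. Hence $f=\co F$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{change}]
For $x\ge0$, the factor $1-w/\lambda(x)$ is the generating function of a Bernoulli law in the variable $1-w/\lambda'(0)$. For $x<0$, the factor $(1-w/\lambda(x))^{-1}$ is the generating function of a geometric law on $\{1,2,\dots\}$ in the variable $(1-w/\lambda'(-1))^{-1}$. This defines $T$.

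Each of the two blocks of $T$ is the path matrix of a planar network, with one layer for each factor and the sources along one side. So $T$ is totally nonnegative by the Lindstr\"om-Gessel-Viennot lemma.

Tonelli's theorem at small real $w$ of both signs shows that $T$ preserves $\cS$ and generating functions. For a germ, $\co HT$ is given by finite sums and is the coefficient sequence of $H$ for $\lambda'$. The identity $wp_x=\lambda(x)(p_x-p_{x+1})$ gives $(\A g)T=\A'(gT)$. Now apply the Cauchy-Binet formula.
\end{proof}

\begin{proof}[Proof of Lemma \ref{right}]
For $1\le x<x'$ the inequality $D_2[g]\ge0$ reads $g(x)g(x'-1)\ge g(x')g(x-1)$. So either $g(x)=0$ for large $x$, or $g(x+1)/g(x)$ eventually decreases to a limit $\theta\in[0,1)$. In the first case, or if $\theta=0$, we are done.

Otherwise put $b=\theta/(s(1-\theta))$. Then $(\A^jg)(x)/g(x)\to b^{-j}$ as $x\to\infty$, and row operations give
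\[
\lim_{x\to\infty}\frac{D_{N+1}[g](y,x)}{g(x)}=b^{-N}D_N[(1-b\A)g](y).
\]
So $g_1=(1-b\A)g$ is totally positive. Repeat this to get $g_2,g_3,\dots$ and parameters $b_1=b,b_2,\dots$. If the process does not stop, it suffices to show that $b_k\to0$, since the corresponding ratios $\theta$ then tend to zero.

We have $\sum_{x\ge y}(\A g)(x)=\lambda^\circ(y-1)g(y-1)\ge0$, so the right tail sums of $g_k$ decrease in $k$. Thus the $g_k$ have right tails that are exponentially small, uniformly in $k$. Also $|p_x(\ii\eta)|\le1$ for $x\le0$. Hence for small $\eta>0$ the numbers $\hat g_k(\ii\eta)=\hat g(\ii\eta)\prod_{j\le k}(1+\ii\eta b_j)$ are bounded, and $\hat g(\ii\eta)\ne0$. This forces $\sum_jb_j^2<\infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{factor}]
The generating series $G$ of $\tilde g$ converges on $\{|w-s|<4M,\ |w-M|>M-\eta\}$ for some $\eta>0$. Choose $r\in(2M,3M)$ such that $G$ has no zeros on the circle $|w-s|=r$. Put $\zeta=(s-w)/r$, and compute all coefficients $\co{\cdot}$ on this circle. Then $\co G=\tilde g$.

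Let $m$ be the winding number of $G$. Splitting the Laurent series of $\log(\zeta^{-m}G)$ gives $G=EH$. Here $E=\sum_ke_k\zeta^k$, with $e_0=1$, is analytic and nonzero on $|\zeta|\le1$. The germ $H$ has degree $m$ and is analytic and nonzero on $1\le|\zeta|<\infty$. Both are real, and the formula $H=G/E$ continues $H$ to $|w-M|>M-\eta$.

For $b\ge0$, the functions $\psi_x$ with $a\le x<b$ span the same space as the $\zeta^{-x-1}$ with $a\le x<b$. So the coefficients $\co K(x)$, $a\le x<b$, are an invertible linear image of the Laurent coefficients of $K$ in the same range.

\emph{The factor $H$.} Fix $N$ and $0\le i<N$. Let $P^i_n$ be the Taylor polynomial of $\zeta^i/E$ of degree less than $n$. Then $P^i_nG\to\zeta^iH$ in $L^2$ of the circle, and the limit contains no power $\zeta^k$ with $k\ge m+N$. Apply the finite section theorem to $\zeta^{-m}G$. It lets us add to $P_n^i$ a combination of $\zeta^N,\dots,\zeta^{n-1}$, of norm $o(1)$, so that the Laurent coefficients of $P^i_nG$ in $[m+N,m+n)$ vanish exactly.

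The polynomials $P_n^0,\dots,P_n^{N-1},\zeta^N,\dots,\zeta^{n-1}$ form a basis of the polynomials of degree less than $n$. In this basis the determinant below is block triangular. So for large $n$ and $y_N<m+N$,
\[
D_n[\tilde g](y,m+N,\dots,m+n-1)=\kappa_n\det\big[\co{P_n^{i-1}G}(y_j)\big]_{i,j=1}^N ,
\]
with $\kappa_n\neq0$ independent of $y$. The determinant on the right therefore does not take both signs. Letting $n\to\infty$ shows that $H$ is positive.

\emph{The factor $E$.} Put $d=m+n-N$. This time let $P^i_n$ be the polynomial part of $\zeta^{d+i}/H$, which has degree $n-N+i$. Then $\zeta^{-d}P_n^iG\to\zeta^iE$ in $L^2$. Add a combination of $1,\dots,\zeta^{n-N-1}$, of norm $o(1)$, so that the Laurent coefficients of $P^i_nG$ in $[m,d)$ vanish.

Now consider $D_n[\tilde g](m,\dots,d-1,y_1+d,\dots,y_N+d)$ for $y\subset\Z_+$. The same argument shows that $\det[e_{y_j-i+1}]$ does not take both signs. It equals $1$ at $y=(0,\dots,N-1)$, so the Edrei-Thoma theorem applies to $E$. The zeros and poles of $E$ lie in $|\zeta|>1$. In the variable $w$ the zeros therefore exceed $M$ and the poles are negative. Hence $E/E|_{w=0}\in\cE_c$ for all $c\le M$.
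\end{proof}

\subsection{Positive germs}

Here we prove Proposition \ref{germs}. Unless stated otherwise the environment is $\lambda^\circ$. We normalize each germ $H$ of degree $m$ so that $\co H(m)>0$, and we abbreviate $D_N[\co H]$ to $D_N$.

\begin{lem}\label{pole}
Let $H$ be positive and not a polynomial. There is $w_1\le M$ such that $H$ is analytic in $|w-M|>M-w_1$ and singular at $w_1$, and $(w_1-w)H$ is positive.
\end{lem}

\begin{proof}
Let $g=\co H$. Then $H$ is a polynomial plus $\sum_{x<0}g(x)(1-w/M)^x$. If $g(x)=0$ for all large negative $x$, take $w_1=M$. In this case $M+\A$ is a nonnegative bidiagonal matrix, which gives the claim.

Otherwise use $D_2\ge0$, which reads $g(x')g(x-1)\ge g(x)g(x'-1)$ for $x'<x<0$. It shows that $g(x)>0$ for large negative $x$, and that $g(x-1)/g(x)$ decreases to a limit $\theta\ge0$ as $x\to-\infty$. Put $w_1=M(1-\theta)$. The series converges for $|w-M|>M\theta$. It is singular at $w_1$, by Pringsheim's theorem if $\theta>0$ and trivially if $\theta=0$. Finally $(\A^jg)(x)/g(x)\to(-w_1)^j$, so
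\[
D_N[(w_1+\A)g](y)=\lim_{x\to-\infty}D_{N+1}(x,y)/g(x)\ge0.\qedhere
\]
\end{proof}

\begin{lem}\label{dual}
If $H$ is positive, then so is $H^*(w)=1/H(M+s-w)$.
\end{lem}

\begin{proof}
Fix $a<m<b$. Expand $w^jH$, $0\le j<b-m$, in the $p_x$, and expand $w^j/H$, $0\le j<m-a$, in the $\psi_x$. Keep only the coordinates with $a\le x<b$. This gives subspaces $V$ and $V'$ of $\mathbb R^{[a,b)}$ of complementary dimensions.

Pair them by the residue at infinity of the product. The families $p_x$ and $\psi_x/\lambda^\circ(x)$ are dual, and the discarded terms contribute $O(w^{-2})$. The full products are polynomials, so $V'$ is the annihilator of $V$. By Jacobi's complementary minor identity, the maximal minor of $V'$ on a set $I$ is the minor of $V$ on the complement of $I$, times $(-1)^{\sum_{x\in I}x}$, up to positive factors and a common sign.

Now $\psi_x(M+s-w)$ is a positive multiple of $(-1)^{x+1}p_{-x-1}(w)$. The alternating signs cancel, and so $D_{m-a}[\co{H^*}]$ does not take both signs on $[-b,-a)$. It vanishes when $y_{m-a}\ge-a$. Let $b\to\infty$.
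\end{proof}

\begin{lem}\label{strict}
If $H$ is positive and not rational, then $D_N(y)>0$ whenever $y_N<m+N$.
\end{lem}

\begin{proof}
Let $g=\co H$ and $\bar y=(y,m+N)$. Since $g,\dots,\A^{N-1}g$ vanish at $m+N$, the number $D_{N+1}(\bar y)$ is a positive multiple of $D_N(y)$. Applying $\A$ to each column, or equivalently to each row, gives
\[
\sum_{j=1}^{N+1}\big[\lambda^\circ(\bar y_j-1)D_{N+1}(\bar y-\mathsf e_j)-\lambda^\circ(\bar y_j)D_{N+1}(\bar y)\big]=(\A^{N+1}g)(m+N)\,D_N(y),
\]
where the $\mathsf e_j$ are the unit vectors. So $D_N(y)=0$ implies $D_N(y-\mathsf e_j)=0$ for all $j$. By iteration, $D_N$ then vanishes on all subsets of $(-\infty,y_1]$. Thus $PH$ is a finite combination of the $p_x$ for some nonzero polynomial $P$, and $H$ is rational.
\end{proof}

\begin{proof}[Proof of Proposition \ref{germs}]
\emph{Rational $H$.} By Lemma \ref{pole} we can cancel the poles one at a time, in increasing order, while keeping positivity. In particular they all lie in $[\eta,M]$. By Lemma \ref{dual} the zeros lie in $[s,\infty)$ and can be cancelled in decreasing order.

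If there are both zeros and poles, we arrive at the positive germ $(z_*-w)/(w_*-w)$, where $z_*$ is the smallest zero and $w_*$ the largest pole. Its coefficients at $0$ and $-1$ are $1$ and $(z_*-w_*)/M$. So $z_*\ge w_*$ and $H/H(0)\in\cE_{w_*}$. If there are no poles take $c=s$, and if there are no zeros take $c=M$.

\emph{Nonrational $H$.} Iterate Lemma \ref{pole} for $H$ and for $H^*$, and use Lemma \ref{dual}. We obtain sequences
\[
\eta\le w_1\le w_2\le\dots\to c\le M,\qquad z_1\ge z_2\ge\dots\to c'\ge s,
\]
such that $H\prod_{i\le k}(w_i-w)$ and $H/\prod_{i\le k}(z_i-w)$ are positive for every $k$. Moreover $H$ is meromorphic in $|w-M|>M-c$, and also in $|w-s|>c'-s$. If $c'<c$, the two excluded discs are disjoint. Then $H$ is meromorphic on the sphere and hence rational. So $c\le c'$.

Define a new environment by $\lambda^\star(-k)=w_k$ and $\lambda^\star(k-1)=z_k$ for $k\ge1$, and mark the corresponding objects with a star. We have just seen that $H/p_x^\star$ is positive for $\lambda^\circ$, for every $x\in\Z$. We claim that
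\begin{equation}\label{claim}
D_N^\star(y)>0\quad\text{whenever }y_N<m+N.
\end{equation}

For a germ $K$ put
\[
\tau_N(K)=\det\Big[-\frac1{2\pi\ii}\oint(-w)^{i-1+N-j}K(w)\,dw\Big]_{i,j=1}^N .
\]
In any environment, $p_x\psi_{x-N+j-1}$ is a polynomial in $-w$ of degree $N-j$ with positive leading coefficient. So by column operations $D_N[\co K](x-N,\dots,x-1)$ is a positive multiple of $\tau_N(K/p_x)$. Therefore $D_N^\star(x-N,\dots,x-1)$ is a positive multiple of the minor of $H/p_x^\star$ at $(-N,\dots,-1)$ in the environment $\lambda^\circ$. This germ has degree $m-x$, so Lemma \ref{strict} proves \eqref{claim} when $y$ consists of consecutive integers.

For other $y$ we use induction on $N$, and then on $y_N-y_1$. Choose $k\in(y_1,y_N)$ not in $y$, and put $I=\{y_2,\dots,y_{N-1}\}$. Fekete's identity \cite{Karlin} states that
\[
D^\star_N(y)\,D^\star_{N-1}(I,k)=D^\star_N(y_1,I,k)\,D^\star_{N-1}(I,y_N)+D^\star_N(I,k,y_N)\,D^\star_{N-1}(y_1,I),
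\]
with all arguments put in increasing order. By induction, all four minors on the right are nonnegative, the last two are positive, and $D^\star_{N-1}(I,k)>0$. This proves \eqref{claim}.

So $H$ is positive for $\lambda^\star$. Since $w_k\le c\le z_k$, Lemma \ref{change} shows that $H$ is positive for the constant environment $c$. Write $H=\sum_{k\ge0}e_kz^{m-k}$ with $z=1-w/c$. Positivity says that $\det[e_{m+i-1-y_j}]\ge0$. After reversing the rows and the columns, this is the hypothesis of the Edrei-Thoma theorem for $e_k/e_0$. Hence
\[
H=e_0\,z^me^{\gamma/z}\prod_i\frac{1+\beta_i/z}{1-\alpha_i/z}.
\]
All $\alpha_i$ are less than $1$, because $H$ is analytic on $w\le0$. Thus $H(0)\neq0$ and $H/H(0)\in\cE_c$.
\end{proof}

\subsection{The boundary}

\begin{proof}[Proof of Theorem \ref{boundary}]
The functions in the statement are $D_N[\co F]$. By Proposition \ref{propB} and Lemma \ref{branching} they define a Gibbs measure $\mu_F$, and $F=\hat\varphi_1$ is determined by it. By Propositions \ref{propA} and \ref{propC}, every extreme Gibbs measure is of this form.

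It remains to show that $\mu_F$ is extreme. Let $R_n(v)$ be as in the proof of Lemma \ref{martingale}. Consider a Gibbs measure with densities $D_N[g]$, and $v<s$ with $\hat g(v)<\infty$. Since $D_2[g]=g\wedge(v+\A)g$, formula \eqref{branch} gives
\[
\E R_1(v)=\hat g(v),\qquad\E[R_1(v)R_2(v)]=\hat g(v)^2 .
\]
Write $\mu_F$ as a mixture of extreme measures, with random first density $g$. For each small real $v$, the random variable $\hat g(v)$ has mean $F(v)$ and second moment $F(v)^2$. So $\hat g(v)=F(v)$ almost surely. Using a countable dense set of small $v$, we see that almost every component has symbol $F$. Hence $\mu_F$ is extreme.
\end{proof}

\begin{proof}[Proof of Corollary \ref{explicit}]
(1) Necessity is clear. For sufficiency write $F=RE$, where $R$ is rational with zeros and poles in $(0,M]$, and $E$ belongs to $\cE_{c'}$ for all $c'\le M$. For each $x$, choose $c'\in(0,M]$ that separates the poles of $R/p_x$ from its zeros.

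(2) Here $F/p_x$ can only belong to $\cE_c$ for the given $c$. It does so exactly when it has no pole above $c$ and no zero below $c$. Over all $x$, this is the stated condition.

The zeros of $F$ in $(c,M]$ and its poles in $(0,c)$ have summable distances to $c$, so \eqref{flux} is necessary. If \eqref{flux} holds, then the function
\[
e^{z^{-1}-1}\prod_{x\ge0,\ \lambda(x)>c}\frac{1-w/\lambda(x)}z\prod_{x<0,\ \lambda(x)<c}\frac z{1-w/\lambda(x)}
\]
is of the form \eqref{voic} and satisfies the condition.

(3) The measure $\mu_F$ lives on $\Z_+$ exactly when $\co F(x)=0$ for all $x<0$. This means that $F$ times any polynomial integrates to zero over $\Cl$, that is, $F$ has no singularity inside $\Cl$. The functions in $\bigcup_c\cE_c$ with this property are those displayed. For them the condition in (1) is automatic when $x<0$.
\end{proof}

\section{Determinantal structure and computation of the kernel}

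\subsection{Evolution of the symbol}

Let $e^{t\mathsf L}(x,y)$ be the transition probabilities of a single particle with jump rates $\lambda$. It is proved in \cite[Section 2.3]{A1} that the dynamics preserves the Gibbs property, and that the density of level $N$ at time $t$ is
\[
y\mapsto\sum_{x\in\W^N}\varphi_N(x)\det\big[e^{t\mathsf L}(x_i,y_j)\big]_{i,j=1}^N .
\]
That result is stated on $\Z_+$. It applies on $\Z$ after conditioning on the initial value of $\X^N$ and moving the origin to $\X^N_1$.

Multiplication of a sequence by the matrix $e^{t\mathsf L}$ is the operator $e^{t\A}$, and $e^{t\A}\co F=\co{e^{-tw}F}$ by the exponential series. So the Cauchy-Binet formula shows that the law at time $t$ is $\mu_{e^{-tw}F}$. The symbol $e^{-tw}F$ is again admissible. It therefore suffices to prove the kernel formula for $t=0$.

\subsection{Computation of the correlation kernel}

\begin{proof}[Proof of Theorem \ref{kernel}]
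For $k\in\Z$ put
\[
\Psi_k=\co{w^kF},\qquad\Phi_k(x)=\frac1{2\pi\ii}\oint_{\mathsf C_0}\frac{p_x(u)}{F(u)u^{k+1}}\,du,\qquad\phi(y,x)=-\frac{\mathbf 1(x>y)}{\lambda(y)} .
\]
Note that $\Phi_k=0$ for $k<0$. For $k\ge0$, Proposition \ref{propB} shows that $\Psi_k\in\cS$ and $\hat\Psi_k(u)=u^kF(u)$. Hence
\begin{equation}\label{biorth}
\sum_{x\in\Z}\Psi_k(x)\Phi_l(x)=\mathbf 1(k=l),\qquad k,l\ge0 .
\end{equation}
By \eqref{tailsum} at $u=0$ we have $\sum_x\phi(y,x)\co K(x)=\co{K/w}(y)$. So $\phi*\Psi_k=\Psi_{k-1}$, and the $j$-fold convolution of $\phi$ is $\phi^{(j)}(y,x)=\co{w^{-j}p_x}(y)$.

Fix $N$ and a large negative $a$, and condition on $\X^N_1\ge a$. The first $N$ levels then lie in $[a,\infty)$, and their law is proportional to
\[
\prod_{n=1}^{N-1}\det\big[\phi(x^n_i,x^{n+1}_j)\big]_{i,j=1}^{n+1}\;\det\big[\Psi_{N-i}(x^N_j)\big]_{i,j=1}^N .
\]
Here $x^n_{n+1}$ is a virtual variable, and $\phi(x^n_{n+1},\cdot)=1$. Let $\Theta_j(x)=\sum_{y\ge a}\phi^{(j)}(y,x)$ for $j\ge0$, so that $\Theta_0=1$, and let $\Theta_j=0$ for $j<0$.

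The Eynard-Mehta theorem for interlacing arrays (\cite{BR} and \cite[Theorem 4.2]{BFpush}) states that such a measure is determinantal, with kernel
\begin{equation}\label{EM}
-\phi^{(n_2-n_1)}(x_1,x_2)\mathbf 1(n_2>n_1)+\sum_{k,l=1}^N\Psi_{n_1-k}(x_1)\,(\mathsf G^{-1})_{kl}\,\Theta_{n_2-l}(x_2),
\end{equation}
where $\mathsf G_{lk}=\sum_{x\ge a}\Theta_{N-l}(x)\Psi_{N-k}(x)$.

By \eqref{tailsum}, for $x\ge a$ the number $\Theta_j(x)$ is the coefficient of $u^j$ in $p_x(u)/p_a(u)$. Therefore $\Phi_{n-l}=\sum_{j\ge0}c_j\Theta_{n-l-j}$, where $p_a/F=\sum_jc_ju^j$ and $c_0=1$. This is a unitriangular change of basis in the index $l$, and it does not depend on $n$. So we may replace $\Theta$ by $\Phi$, both in \eqref{EM} and in $\mathsf G$.

Now let $a\to-\infty$. The conditioned law converges to the unconditioned one in total variation, and $\mathsf G$ tends to the identity by \eqref{biorth}. The correlation functions of $\mu_F$ are thus determinants of the kernel
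\[
-\co{w^{n_1-n_2}p_{x_2}}(x_1)\,\mathbf 1(n_2>n_1)+\sum_{k=1}^{n_2}\Psi_{n_1-k}(x_1)\Phi_{n_2-k}(x_2).
\]
Insert the contour integrals and use
\[
\sum_{k=1}^{n_2}\frac{w^{n_1-k}}{u^{n_2-k+1}}=\frac{w^{n_1-n_2}}{u^{n_2}}\,\frac{w^{n_2}-u^{n_2}}{w-u}.
\]
This gives $\mathsf K_0^F$. Replacing $F$ by $e^{-tw}F$ gives $\mathsf K^F_t$.
\end{proof}

\end{document}
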